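\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\su}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fpn}{\mathbb{F}_p^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Larger three-term progression free sets in $\mathbb{F}_p^n$ via repeated doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that for every prime $p$ and all large $n$, the space $\mathbb{F}_p^n$ has a subset of size at least $(0.579\,p)^n$ without three-term arithmetic progressions. Elsholtz, Proske and Sauermann obtained such a bound with the constant $0.54$, and Elsholtz and Roth recently raised it to $0.5549$. Our construction also gives progression free subsets of $\{1,\dots,N\}$ of size at least $N\cdot 2^{-2.512\sqrt{\log_2N}}$ for large $N$, where the previous constant in the exponent was about $2.607$.

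The earlier constructions start from reducible subsets of a torus. We observe that progressions whose common difference has order a power of two need not be controlled. This permits a self-similar construction, in which the coordinates are read one at a time and all remaining coordinates are multiplied by $-2$ whenever a negative value is read.
\end{abstract}

\section{Introduction}

A three-term arithmetic progression in an abelian group is a triple of distinct elements $x,y,z$ with $x+z=2y$. Let $r_3(G)$ be the largest size of a subset of a finite abelian group $G$ containing no such triple, and define $r_3(N)$ in the same way for $\{1,\dots,N\}$. Estimating $r_3(\Fpn)$ and $r_3(N)$ is a basic problem of additive combinatorics. Building on the polynomial method of Croot, Lev and Pach \cite{clp}, Ellenberg and Gijswijt \cite{eg} showed that $r_3(\Fpn)\le (c_pp)^n$ for odd primes $p$, with constants $c_p<1$ that tend to $0.841\dots$ as $p$ grows. For the integers, Kelley and Meka \cite{km} proved that $r_3(N)\le N\exp(-(\log N)^{\Omega(1)})$, and the exponent was subsequently improved in \cite{bs,raghavan}.

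In the other direction, the constructions of Salem and Spencer \cite{ss} and of Behrend \cite{behrend} give $r_3(\Fpn)\ge ((p+1)/2)^{n-o(n)}$ for fixed $p$. The first bound of the form $r_3(\Fpn)\ge (cp)^{n-o(n)}$ with an absolute constant $c>1/2$ is due to Elsholtz, Proske and Sauermann \cite{eps}, who obtained $c=\sqrt{7/24}\approx 0.5401$ from a subset of the two-dimensional torus. Very recently, Elsholtz and Roth \cite{er} found an inductive construction in tori of all dimensions which gives $c=0.554993$. To our knowledge this is the best constant so far that is valid for all primes (for $p=3$ and $p=5$, special constructions do much better, see \cite{funsearch} and the introduction of \cite{er}). Our main result improves it.

\begin{theorem}\label{thm-main}
Let $p$ be a prime. If $n$ is large enough in terms of $p$, then $r_3(\Fpn)\ge (0.579\,p)^n$.
\end{theorem}

The only numerical ingredient of the proof is a small table that can be checked by hand. Primality plays no role in the argument, and Theorem \ref{thm-main} is a special case of the following statement.

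\begin{theorem}\label{thm-Zm}
Let $m\ge 2$ be an integer not divisible by $4$. If $n$ is large enough in terms of $m$, then $r_3(\Z_m^n)\ge (0.579\,m)^n$.
\end{theorem}

The bounds of \cite{eps} and \cite{er} also hold when $4$ divides $m$, and for such $m$ we obtain no improvement.

Our construction does carry over to the integers. Behrend \cite{behrend} proved $r_3(N)\ge N\cdot 2^{-(C+o(1))\sqrt{\log_2N}}$ with $C=2\sqrt2\approx 2.828$. Hunter \cite{hunter} showed that the ideas of \cite{eps} lead to a smaller constant, Elsholtz, Hunter, Proske and Sauermann \cite{ehps} obtained $C\approx 2.667$, and Elsholtz and Roth \cite{er} obtained $C\approx 2.607$.

\begin{theorem}\label{thm-integers}
For all sufficiently large $N$, we have $r_3(N)\ge N\cdot 2^{-2.512\sqrt{\log_2N}}$.
\end{theorem}

The closest earlier work is \cite{er}, and several features of our construction are already present there (and, in part, in the two-dimensional set of \cite{eps}). A coordinate ranges over three quarters of the circle. When it lies in the lowest quarter, the set is invariant under a shift by $1/2$ in the next coordinate. A linear inequality between consecutive coordinates forces a progression that wraps around in one coordinate to wrap around in the next one as well, and the volume is governed by a positive integral operator.

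The sets in \cite{eps} and \cite{er} are \emph{non-mid-point reducible}, meaning that each non-empty finite subset has a point which is not the middle term of a progression in that subset. Such a set can be invariant under a shift of order $2$, but never under a shift of order $4$. Accordingly, in \cite{er} a coordinate is doubled at most once, and a doubled coordinate occupies at most half of the circle. Our new ingredient is to give up reducibility in the torus: progressions whose difference has order a power of two do no harm in $\Z$ or in a group of odd order. We can therefore double a coordinate arbitrarily often, and treat doubled coordinates exactly like all others.

In Section \ref{sect-overview} we reduce the theorems to the existence of suitable subsets of a torus. These are constructed in Section \ref{sect-construction}, and Section \ref{sect-concluding} contains some further remarks.

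\textit{Notation.} We write $\T=\mathbb{R}/\Z$, and $\mu$ denotes the uniform probability measure on $\T^d$. For $x\in\T^d$, we let $\|x\|$ be the maximum, over the coordinates of $x$, of the distance to the nearest integer.

\section{Proof Overview}
\label{sect-overview}

Our progression free sets are assembled from building blocks of the following kind.

\begin{definition}\label{defi-block}
A measurable set $T\su\T^d$ is a \emph{dyadic block} if there are a power of two $Q\ge 1$ and a bounded measurable function $f:T\to[0,\infty)$ such that all $x,y,z\in T$ with $x+z=2y$ satisfy
\begin{equation}\label{eq-block}
f(x)+f(z)-2f(y)\ge \|Q(x-z)\|^2.
\end{equation}
\end{definition}

For $Q=1$ this is, up to the choice of norm, the condition used in \cite[Section 2]{ehps}. The first proposition says that allowing larger $Q$ costs nothing for odd moduli or for the integers.

\begin{proposition}\label{prop-lifting}
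Let $0<\gamma<1$, and suppose that for some $d\ge 1$ there is a dyadic block $T\su\T^d$ with $\mu(T)\ge\gamma^d$. Then the following statements hold.
\begin{itemize}
\item[(i)] For every fixed odd integer $m\ge 1$, we have $r_3(\Z_m^n)=\Omega((\gamma m)^n/n)$ as $n\to\infty$.
\item[(ii)] We have $r_3(N)\ge N\cdot 2^{-(C+o(1))\sqrt{\log_2N}}$ as $N\to\infty$, where $C=2\sqrt{2\log_2(1/\gamma)}$.
\end{itemize}
\end{proposition}

Its proof, given at the end of this section, follows \cite{ehps} closely. The second proposition, proved in Section \ref{sect-construction}, is the heart of the paper. Note that $139/240=0.57916\dots$.

\begin{proposition}\label{prop-block}
For every $d\ge 1$, there is a dyadic block $T\su\T^d$ with $\mu(T)\ge \frac15\cdot(139/240)^d$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm-main} to \ref{thm-integers}, assuming Propositions \ref{prop-lifting} and \ref{prop-block}]
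Fix $\gamma$ with $0.579<\gamma<139/240$. For large $d$, the block in Proposition \ref{prop-block} has measure at least $\gamma^d$, so Proposition \ref{prop-lifting} applies. Part (ii) gives Theorem \ref{thm-integers}, since $2\sqrt{2\log_2(1/0.579)}=2.5113\ldots<2.512$. Part (i) gives $r_3(\Z_m^n)\ge(0.579\,m)^n$ for all odd $m\ge1$ and large $n$.

Now let $m=2m'$ with $m'$ odd, and let $A\su\Z_{m'}^n$ be progression free. Suppose that $x+z=2y$ for three points of $\Z_2^n\times A\su \Z_2^n\times\Z_{m'}^n\cong\Z_m^n$. Then $x$ and $z$ agree in the first factor, because $2y$ vanishes there. They also agree in the second factor, as otherwise the three points would project to a progression in $A$. Hence $\Z_2^n\times A$ is progression free, and $r_3(\Z_m^n)\ge 2^nr_3(\Z_{m'}^n)$. This completes the proof of Theorem \ref{thm-Zm}, and thus of Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lifting}]
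Let $f$ and $Q$ be as in Definition \ref{defi-block}, and let $B\ge1$ be an upper bound for $f$. We first claim that for every positive multiple $n$ of $d$ and every $0<\delta\le 1$, there is a measurable set $S\su\T^n$ such that
\begin{equation}\label{eq-slice}
\mu(S)\ge\frac{\delta^2\gamma^n}{3Bn}\qquad\text{and}\qquad \|Q(x-z)\|<\delta\ \text{ for all }x,y,z\in S\text{ with }x+z=2y.
\end{equation}
For a point $x$ of the product set $T^{n/d}\su\T^n$, let $F(x)\in[0,Bn]$ be the sum of the values of $f$ on its $n/d$ components. We can cover $[0,Bn]$ with at most $3Bn/\delta^2$ half-open intervals of length $\delta^2/2$. The preimage under $F$ of one of these intervals has measure at least $\delta^2\gamma^n/(3Bn)$, and we take it to be $S$. If $x,y,z\in S$ and $x+z=2y$, then adding up (\ref{eq-block}) over the components gives $\|Q(x-z)\|^2\le F(x)+F(z)-2F(y)<\delta^2$. This proves the claim.

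For (i), we may assume that $d$ divides $n$, since appending fewer than $d$ zero coordinates only affects the implied constant. Take $S$ as in (\ref{eq-slice}) with $\delta=1/m$, and for $\alpha\in\T^n$ let
\[A_\alpha=\{a\in\Z_m^n\mid \alpha+a/m\in S\}.\]
A progression $a,a',a''$ in $A_\alpha$ would satisfy $\|Q(a-a'')/m\|<1/m$, which means that $Q(a-a'')=0$ in $\Z_m^n$. As $m$ is odd and $Q$ is a power of two, this forces $a=a''$, a contradiction. So $A_\alpha$ is progression free. Its average size over all $\alpha$ is $m^n\mu(S)\ge(\gamma m)^n/(3Bm^2n)$, and (i) follows.

For (ii), we use the random embedding of Green and Wolf \cite{gw}. Let $n$ be a positive multiple of $d$, and take $S$ as in (\ref{eq-slice}) with $\delta=N^{-1/n}/4$. If $\theta\in\T^n$ is uniformly random, then so is $Qt\theta$ for each $t\in\{1,\dots,N\}$, and hence $\|Qt\theta\|<\delta$ holds with probability $(2\delta)^n<1/N$. We can therefore fix $\theta$ with $\|Qt\theta\|\ge\delta$ for all such $t$. By (\ref{eq-slice}), the set $\{a\in\{1,\dots,N\}\mid \alpha+a\theta\in S\}$ is then progression free for every $\alpha\in\T^n$. Averaging over $\alpha$ gives
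\[r_3(N)\ge N\mu(S)\ge \frac{N}{48Bn}\cdot N^{-2/n}\gamma^n.\]
Choosing $n=\sqrt{2\log_2N/\log_2(1/\gamma)}+O(1)$ yields $N^{-2/n}\gamma^n=2^{-C\sqrt{\log_2N}+O(1)}$, which proves (ii).
\end{proof}

\section{Construction of a dyadic block in \texorpdfstring{$\T^d$}{the torus}}
\label{sect-construction}

This section is devoted to Proposition \ref{prop-block}, and the dimension $d\ge1$ is fixed throughout. We describe points of $\T^d$ by sequences of real ``digits'' from the open interval $J=(-1/4,1/2)$. Define $\sigma:J\to[0,1/2)$ and $\ell:[0,1/2]\to\mathbb{R}$ by
\[\sigma(a)=\begin{cases}a&\text{if }a\ge0,\\-2a&\text{if }a<0,\end{cases}\qquad\text{and}\qquad \ell(s)=\frac54\Big(s-\frac13\Big).\]

\begin{definition}\label{defi-admissible}
A sequence $(a_1,\dots,a_d)\in J^d$ is \emph{admissible} if $a_{j+1}>\ell(\sigma(a_j))$ for $j=1,\dots,d-1$, and $\sigma(a_d)<1/3$.
\end{definition}

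Figure \ref{figure-pairs} shows the condition on consecutive entries.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=6.5]
\fill[blue!25] (-1/4,1/2) -- (-1/4,5/24) -- (-1/15,-1/4) -- (2/15,-1/4) -- (1/2,5/24) -- (1/2,1/2) -- cycle;
\draw[gray!60] (-1/4,-1/4) rectangle (1/2,1/2);
\draw[->] (-0.32,0) -- (0.6,0) node[anchor=west]{$a_j$};
\draw[->] (0,-1/4) -- (0,0.57) node[anchor=south]{$a_{j+1}$};
\draw (-1/4,5/24) node[anchor=east]{\footnotesize$(-\frac14,\frac5{24})$};
\draw (1/2,5/24) node[anchor=west]{\footnotesize$(\frac12,\frac5{24})$};
\draw (-1/4,1/2) node[anchor=east]{\footnotesize$(-\frac14,\frac12)$};
\draw (1/2,1/2) node[anchor=west]{\footnotesize$(\frac12,\frac12)$};
\draw (-0.11,-1/4) node[anchor=north]{\footnotesize$(-\frac1{15},-\frac14)$};
\draw (0.18,-1/4) node[anchor=north]{\footnotesize$(\frac2{15},-\frac14)$};
\end{tikzpicture}
\caption{The pairs $(a_j,a_{j+1})\in J^2$ with $a_{j+1}>\ell(\sigma(a_j))$}
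\label{figure-pairs}
\end{figure}

\begin{definition}\label{defi-digits}
A point $x=(x_1,\dots,x_d)\in\T^d$ has \emph{digit sequence} $(a_1,\dots,a_d)\in J^d$ if
\[a_j\equiv(-2)^{k_j}x_j \pmod 1\qquad\text{for }j=1,\dots,d,\]
where $k_j$ is the number of negative entries among $a_1,\dots,a_{j-1}$.
\end{definition}

Since $J$ has length less than $1$, the digit $a_j$ is determined by $x_j$ and $a_1,\dots,a_{j-1}$. So a point $x$ has at most one digit sequence. If it exists, we denote it by $(\hat x_1,\dots,\hat x_d)$, and for $j=1,\dots,d+1$ we write $k_j(x)$ for the number of negative entries among $\hat x_1,\dots,\hat x_{j-1}$.

\begin{fact}\label{fact-measure}
For every Borel set $E\su J^d$, the measure of the set of points $x\in\T^d$ with digit sequence in $E$ equals the volume of $E$.
\end{fact}

\begin{proof}
As digit sequences are unique, we may partition $E$ and assume that all its sequences have their negative entries in the same positions. Then $k_1,\dots,k_d$ are constant on $E$. The set in question is the preimage of $E\bmod 1$ under the map $x\mapsto((-2)^{k_1}x_1,\dots,(-2)^{k_d}x_d)$. This map preserves $\mu$, and reduction modulo $1$ is injective on $J^d$.
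\end{proof}

Up to a small modification, our block consists of the points with admissible digit sequences. We need two lemmas about them. The first one rules out wrap-around in one of the two possible directions, and the second one bounds the volume.

\begin{lemma}\label{lemma-key}
Let $x,y,z\in\T^d$ have admissible digit sequences, and suppose that $x+z=2y$. If $i\in\{1,\dots,d\}$ satisfies $k_i(x)=k_i(y)=k_i(z)$, then $\hat x_i+\hat z_i-2\hat y_i\in\{0,-1\}$.
\end{lemma}

\begin{lemma}\label{lemma-volume}
The set of admissible sequences in $J^d$ has volume at least $\frac18\cdot(139/240)^{d-1}$.
\end{lemma}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition \ref{prop-block}]
For $0<\eps<1$, let $T\su\T^d$ be the set of points that have an admissible digit sequence with no entry in $[-\eps,0)$. By Fact \ref{fact-measure} and Lemma \ref{lemma-volume}, we have $\mu(T)\ge\frac18(139/240)^{d-1}-d\eps$. Since $\frac18>\frac15\cdot\frac{139}{240}$, this is at least $\frac15(139/240)^d$ when $\eps$ is small enough.

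To see that $T$ is a dyadic block, let $Q=2^d$, $M=13/\eps^2$ and $g(a)=2(1-a)^2$, and define
\[f(x)=4^d\sum_{j=1}^dM^{d+1-j}g(\hat x_j)\qquad\text{for }x\in T.\]
This function is non-negative, bounded and measurable. Consider $x,y,z\in T$ with $x+z=2y$. Then
\begin{equation}\label{eq-sum}
f(x)+f(z)-2f(y)=4^d\sum_{j=1}^dM^{d+1-j}D_j,
\end{equation}
where
\[D_j=g(\hat x_j)+g(\hat z_j)-2g(\hat y_j)=(\hat x_j-\hat z_j)^2+2g\Big(\frac{\hat x_j+\hat z_j}{2}\Big)-2g(\hat y_j).\]
As $1/2<g<25/8$ on $J$, we always have $D_j>-6$.

Call an index $j$ \emph{mixed} if $\hat x_j,\hat y_j,\hat z_j$ include both a negative and a non-negative number. If no index smaller than $j$ is mixed, then $k_j(x)=k_j(y)=k_j(z)$, and Lemma \ref{lemma-key} leaves two possibilities:
\begin{itemize}
\item[(a)] $(\hat x_j+\hat z_j)/2=\hat y_j$, and $D_j=(\hat x_j-\hat z_j)^2$;
\item[(b)] $(\hat x_j+\hat z_j)/2=\hat y_j-1/2$, and $D_j=(\hat x_j-\hat z_j)^2+4(1-\hat y_j)+1>(\hat x_j-\hat z_j)^2+3$.
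\end{itemize}

\textit{Case 1: No index is mixed.} For every $j$, we have $D_j\ge(\hat x_j-\hat z_j)^2$ and
\[2^d(x_j-z_j)\equiv\pm2^{d-k_j(x)}(\hat x_j-\hat z_j)\pmod 1.\]
Hence (\ref{eq-sum}) is at least $4^d\max_j(\hat x_j-\hat z_j)^2\ge\|Q(x-z)\|^2$.

\textit{Case 2: Some index is mixed.} Let $i$ be the smallest mixed index, so that $D_j\ge0$ for $j<i$. If (a) holds at $i$, then exactly one of $\hat x_i$ and $\hat z_i$ is negative, since otherwise their average $\hat y_i$ could not make $i$ mixed. The negative one is smaller than $-\eps$, so $D_i\ge\eps^2$. If (b) holds at $i$, then $D_i>3\ge\eps^2$ as well. Therefore
\[\sum_{j=1}^dM^{d+1-j}D_j\ge\eps^2M^{d+1-i}-6\sum_{j>i}M^{d+1-j}\ge 13M^{d-i}-12M^{d-i}\ge1\ge\|Q(x-z)\|^2.\]

In both cases (\ref{eq-block}) holds, so $T$ is a dyadic block.
\end{proof}

We turn to the key lemma. The point is that after a wrap-around in the forbidden direction, the coordinates of $y$ are read with one more factor $-2$ than those of $x$ and $z$. From then on, the equation $x-2y+z=0$ is symmetric in the digits of the three points.

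\begin{proof}[Proof of Lemma \ref{lemma-key}]
Let $k=k_i(x)=k_i(y)=k_i(z)$. The number $\hat x_i+\hat z_i-2\hat y_i$ is congruent to $(-2)^k(x_i+z_i-2y_i)=0$ modulo $1$, and it lies in $(-3/2,3/2)$. So we only need to exclude the possibility that $\hat x_i+\hat z_i-2\hat y_i=1$. Assuming this equation, we show by induction that for $j=i,\dots,d$ we have
\begin{equation}\label{eq-invariant}
\sigma(\hat x_j)+\sigma(\hat y_j)+\sigma(\hat z_j)=1,\qquad k_{j+1}(x)=k_{j+1}(z)=k,\qquad k_{j+1}(y)=k+1.
\end{equation}

All digits lie in $(-1/4,1/2)$. Hence $2\hat y_i=\hat x_i+\hat z_i-1<0$, whereas $\hat x_i=1+2\hat y_i-\hat z_i>0$ and likewise $\hat z_i>0$. It follows that $\sigma(\hat x_i)+\sigma(\hat y_i)+\sigma(\hat z_i)=\hat x_i-2\hat y_i+\hat z_i=1$, and that $y$ is the only one of the three points with a negative $i$-th digit. This proves (\ref{eq-invariant}) for $j=i$.

Now suppose that (\ref{eq-invariant}) holds for some $j<d$. Then
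\[\hat x_{j+1}+\hat y_{j+1}+\hat z_{j+1}\equiv(-2)^k(x_{j+1}-2y_{j+1}+z_{j+1})\equiv0\pmod 1,\]
and admissibility gives
\[\frac32>\hat x_{j+1}+\hat y_{j+1}+\hat z_{j+1}>\frac54\big(\sigma(\hat x_j)+\sigma(\hat y_j)+\sigma(\hat z_j)-1\big)=0.\]
Thus $\hat x_{j+1}+\hat y_{j+1}+\hat z_{j+1}=1$. Since each of these three digits is smaller than $1/2$, all of them are positive. So they are fixed by $\sigma$, and none of the three points gains a negative digit. This proves (\ref{eq-invariant}) for $j+1$.

For $j=d$ we obtain $\sigma(\hat x_d)+\sigma(\hat y_d)+\sigma(\hat z_d)=1$. This is a contradiction, since each summand is smaller than $1/3$ by admissibility.
\end{proof}

It remains to estimate the volume.

\begin{proof}[Proof of Lemma \ref{lemma-volume}]
For a bounded Borel function $v:[0,1/2]\to\mathbb{R}$, define $Kv:[0,1/2]\to\mathbb{R}$ by
\[(Kv)(s)=\int_{\max(-1/4,\,\ell(s))}^{1/2}v(\sigma(a))\,da.\]
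The operator $K$ is linear and preserves pointwise inequalities. Let $\chi$ be the indicator function of $[0,1/3)$. Since $\ell(0)<-1/4$, writing out the iterated integral shows that the admissible sequences have volume $(K^d\chi)(0)$. Moreover, $\ell(s)\le5/24$ for all $s$, and so $K\chi\ge 1/3-5/24=1/8$.

It suffices to find a positive non-increasing function $v$ with
\begin{equation}\label{eq-test}
Kv\ge\frac{139}{240}\cdot v.
\end{equation}
Indeed, we then have $K\chi\ge v/(8v(0))$, and applying $K$ another $d-1$ times gives $(K^d\chi)(0)\ge\frac18(139/240)^{d-1}$.

We take $v(s)=u(60s)$, where $u:[0,30]\to\mathbb{R}$ interpolates linearly between the values in the following table. Note that $u$ is positive and non-increasing. The table also lists $U(t)=\int_0^tu(r)\,dr$ and a function $w$ defined below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
t&0&8&11&14&17&30\\\hline
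u(t)&1500&1500&1428&1312&1162&460\\
U(t)&0&12000&16392&20502&24213&34756\\\hline
w(t)&52134&52134&49649.625&45650.5&40381&16006\\
\frac{139}{4}u(t)&52125&52125&49623&45592&40379.5&15985
\end{array}
\]
We have $60\,\ell(t/60)=\frac54(t-20)$. Integrating separately over positive and negative $a$, we find
\begin{equation}\label{eq-K}
60\cdot(Kv)(t/60)=\begin{cases}
\frac32U(30)&\text{if }0\le t\le8,\\[2pt]
U(30)+\frac12U\big(\frac52(20-t)\big)&\text{if }8\le t\le20,\\[2pt]
U(30)-U\big(\frac54(t-20)\big)&\text{if }20\le t\le30.
\end{cases}
\end{equation}
Let $w(t)$ be the right-hand side of (\ref{eq-K}) for $0\le t\le17$, and let $w(t)=U(30)+1875(20-t)$ for $17\le t\le30$. We have $U(r)\le1500r$ for all $r$, with equality for $r\le8$. Hence the two definitions agree at $t=17$, and $60\cdot(Kv)(t/60)\ge w(t)$ on all of $[0,30]$. To compute the values of $w$ in the table, one needs two further values of $U$, namely
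\[U(15)=20502+\frac{1312+1262}{2}=21789\quad\text{and}\quad U(22.5)=24213+5.5\cdot\frac{1162+865}{2}=29787.25.\]

As $u$ is non-increasing, $U$ is concave. So between any two consecutive values of $t$ in the table, $w$ is concave while $u$ is linear. The table shows that $w\ge\frac{139}{4}u$ at the endpoints of each of these intervals, and therefore this inequality holds on all of $[0,30]$. Dividing by $60$ gives (\ref{eq-test}).
\end{proof}

\section{Concluding remarks}
\label{sect-concluding}

Lemma \ref{lemma-key} holds for any slope in place of $5/4$ in the definition of $\ell$. With slope $1$ and $d=2$, the admissible sequences have area exactly $7/24$, the value found in \cite{eps}. A non-rigorous numerical calculation suggests that the best slope gives a growth rate of about $0.580$, so little seems to be lost in Lemma \ref{lemma-volume}. A wide gap to the upper bound $0.841\dots$ of Ellenberg and Gijswijt \cite{eg} remains.

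If a point of our block has two negative digits before position $j$, then adding multiples of $1/4$ to its $j$-th coordinate does not change its digit sequence. Each of the four resulting points is the middle term of a progression formed with two of the others. So for $d\ge3$ and small $\eps$ the block is not non-mid-point reducible, and this is why Theorem \ref{thm-Zm} excludes multiples of $4$. It would be interesting to know whether the constant $0.579$ can also be reached when $m$ is a large power of two.

For a particular prime, a well-chosen shift can do better than the averaging in the proof of Proposition \ref{prop-lifting}. For example, identify $\mathbb{F}_7$ with the coset $\frac1{21}+\frac17\Z$ in $\T$, which is permuted by multiplication by $-2$. The possible digits are $-\frac5{21},-\frac2{21},\frac1{21},\frac4{21},\frac7{21},\frac{10}{21}$, and $\sigma$ takes the values $\frac1{21},\frac4{21},\frac7{21},\frac{10}{21}$ on them. The matrix counting the permitted transitions between these four values has rows $(1,2,1,2)$, $(1,2,1,1)$, $(1,1,1,1)$ and $(0,1,1,1)$. It maps the vector $(328,293,227,152)$ to $(1445,1293,1000,672)$, so its largest eigenvalue exceeds $4.4$. Hence, for large $d$ and $\eps<2/21$, the block contains more than $4.4^d$ points of $\mathbb{F}_7^d$. Carrying out the pigeonhole argument for (\ref{eq-slice}) with the counting measure on these points gives $r_3(\mathbb{F}_7^n)\ge4.4^n$ for large $n$, whereas Theorem \ref{thm-main} gives $4.053^n$.

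\medskip
\noindent MSC classification: 11B25, 05D05.

\end{document}
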